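\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\pd}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Maximal regularity and caloric traces: a short proof]
{A short proof of the mixed-norm maximal regularity and caloric trace
estimates for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liang and Tsai recently compared the $L^p_tL^q_x$ norms of the
derivatives of a caloric function in the half-space with Lizorkin--Triebel
and Besov norms of its Dirichlet data. We give a short, self-contained proof
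of their theorems, with all endpoints included. The interior norm on dyadic
slabs is compared, pointwise in time, with the parabolic Littlewood--Paley
pieces of the data. A single kernel bound gives this comparison in both
directions and in every dimension, and the only maximal inequality used is
the scalar one of Hardy and Littlewood. A brief additional argument extends
the caloric trace estimate to $p=1<q<\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the exact relation between the interior
regularity of a solution of the heat equation and the regularity of its
boundary values. We begin with some background. In the stationary case,
Gagliardo \cite{Gag} identified the traces of $W^{1,q}$ functions,
$1<q<\infty$, with the space $B^{1-1/q}_{q,q}$; see Mironescu--Russ
\cite{MR} for the parallel theory of harmonic extensions. When time and
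space carry different exponents $p$ and $q$, the time regularity of the
trace is measured on the Lizorkin--Triebel scale. This was brought into
parabolic theory by Weidemaier \cite{Wei}, and Denk--Hieber--Pr\"uss
\cite{DHP} treated general parabolic problems for $1<p,q<\infty$.
Ogawa--Shimizu \cite{OS} obtained estimates for $p=1$, with boundary spaces
whose summation index is $1$ instead of $q$.

Write $x=(x',y)\in\R^d_+=\R^{d-1}\times(0,\infty)$, and let
$\Gamma(x,t)=(4\pi t)^{-d/2}e^{-|x|^2/4t}\mathbf 1_{t>0}$. The
\textit{caloric extension} of $g\in\mathcal S(\R^{d-1}\times\R)$ is
\begin{equation}\label{eq:v}
v(\cdot,y,\cdot)=-2\,\pd_y\Gamma(\cdot,y,\cdot)*g,
\end{equation}
the convolution being in $(x',t)$. It solves $\pd_tv=\Delta v$ with
boundary value $g$. For $d=1$ the variable $x'$ is absent. An upper bound
for $v$ in terms of $g$ is a \textit{maximal regularity estimate}, and the
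opposite bound is a \textit{caloric trace estimate}.

Chen--Liang--Tsai \cite{CLT} proved the following three theorems, which we
number as they do. In all statements $g$ is a Schwartz function, $v$ is
given by \eqref{eq:v}, $n\ge0$ is an integer, and
\[
s=n-\tfrac1q,\qquad L^p_tL^q_x=L^p\big(\R;L^q(\R^d_+)\big).
\]
The constants depend only on $p,q,d,n$, and the boundary norms are defined
in \eqref{eq:norms}. We call $(p,q)$ \textit{admissible} if $1<p<\infty$
and $1\le q\le\infty$, or if $p=q\in\{1,\infty\}$.

\begin{thm}[One-dimensional case]\label{thm:1}
Let $d=1$. If $1\le p,q<\infty$ and $\alpha+2\beta=n$, then
\begin{equation}\label{eq:max1}
\|\pd_y^\alpha\pd_t^\beta v\|_{L^p_tL^q_x}
\lec\norm g_{\dot F^{s/2}_{p,q}(\R)}.
\end{equation}
If $(p,q)$ is admissible, then
\begin{equation}\label{eq:tr1}
\norm g_{\dot F^{s/2}_{p,q}(\R)}\lec\|\pd_y^nv\|_{L^p_tL^q_x}.
\end{equation}
\end{thm}

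\begin{thm}[Maximal regularity for $d\ge2$]\label{thm:2}
If $d\ge2$, $1\le p,q<\infty$ and $|\alpha|+2\beta=n$, then
\begin{equation}\label{eq:maxd}
\|\pd_x^\alpha\pd_t^\beta v\|_{L^p_tL^q_x}
\lec\norm g_{\dot F^{s/2}_{p,q}(\R;L^q(\R^{d-1}))}
+\norm g_{L^p(\R;\dot B^s_{q,q}(\R^{d-1}))}.
\end{equation}
For $n=0$ the last term can be omitted.
\end{thm}

\begin{thm}[Caloric traces for $d\ge2$]\label{thm:3}
If $d\ge2$, $(p,q)$ is admissible and $n>\frac1q$, then
\begin{equation}\label{eq:trd}
\norm g_{\dot F^{s/2}_{p,q}(\R;L^q(\R^{d-1}))}
+\norm g_{L^p(\R;\dot B^s_{q,q}(\R^{d-1}))}
\lec\|\pd_y^nv\|_{L^p_tL^q_x}.
\end{equation}
\end{thm}

Our purpose is to prove these theorems more simply. Let $G_j(t)$ be
$2^{js}$ times the $L^q$ norm of the part of $g$ at parabolic frequency
$2^j$, and let $V_j(t)$ be the $L^q$ norm of $\pd_y^nv$ on the slab
$y\sim2^{-j}$. Everything comes from the two pointwise inequalities
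\begin{equation}\label{eq:idea}
V_j\lec\sum_{l\in\Z}2^{l/q}e^{-c2^l}K_{j+l}G_{j+l},
\qquad G_j\lec K_jV_j,
\end{equation}
where $K_j$ is an average in time at scale $4^{-j}$. The first propagates
a frequency piece from the boundary to height $y$. The second propagates it
back, which costs only a constant when $y\le2^{-j}$.

\medskip
\textit{Comments on the proof of Theorems \ref{thm:1}--\ref{thm:3}}:
\begin{enumerate}[(i)]
\item The proof in \cite{CLT} uses the Fefferman--Stein inequality, a
Banach-valued Peetre inequality and a summation lemma for the integral in
$y$. Its trace estimates start from an integral reproducing formula and
take nine lemmas, one for each of three norms in each of three ranges of
exponents. We need none of these tools. Our trace argument is the same for
all admissible exponents, and \eqref{eq:idea} is proved once for all
$d\ge1$.

\item The $L^p(\ell^q)$ norm of $(G_j)$ is a homogeneous version of the
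anisotropic Lizorkin--Triebel norm in the trace theory of Berkolaiko and of
Johnsen--Sickel; see \cite{JS}. Hummel--Lindemulder \cite{HL} study Poisson
operators on such spaces. For inhomogeneous spaces with $s>0$ and
$1<p,q<\infty$, the identification with an intersection space is due to
Denk--Kaip \cite[Proposition 3.23]{DK}; see also Lindemulder \cite{Lin}.
From this literature we take the choice of norm, but no results.

\item Several devices are borrowed. Lemma \ref{lem:avg} is a convolution
form of Stein's inequality \cite{St70}, proved by the duality argument of
\cite{FS}. Lemma \ref{lem:root} is a version of the absorption argument of
Peetre \cite{Pee} and Str\"omberg--Torchinsky \cite{ST}. Lemma
\ref{lem:ker} is the usual kernel bound (compare \cite[Lemma 2.4]{BCD} and
\cite[Lemma 4.1]{CLT}), with negative heights allowed. Dividing by a symbol
on an annulus is standard in characterizations of function spaces by
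Poisson-like kernels; see Bui--Candy \cite{BC}, whose results are close to
Theorem \ref{thm:1}. Finally, the splitting \eqref{eq:split} and its
estimation for $s\ne0$ follow \cite[Section 4.1]{CLT}.
\end{enumerate}

The same inequalities give an endpoint that is not contained in \cite{CLT}.

\begin{thm}[Caloric traces for $p=1$]\label{thm:4}
Let $p=1<q<\infty$. Then \eqref{eq:tr1} holds for $d=1$ and $n\ge0$, and
\eqref{eq:trd} holds for $d\ge2$ and $n\ge1$.
\end{thm}

\textit{Comments on Theorem \ref{thm:4}}:
\begin{enumerate}[(i)]
\item It follows that the boundary norm in \eqref{eq:max1}, and the one in
\eqref{eq:maxd} when $n>\frac1q$, are optimal for all $1\le p,q<\infty$.
\item Theorems \ref{thm:1}--\ref{thm:3} do not depend on this result.
\end{enumerate}

Section \ref{sec:pre} contains the notation and three short lemmas, and
Section \ref{sec:par} establishes \eqref{eq:idea}. Theorem \ref{thm:1} is
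deduced in Section \ref{sec:1d}, Theorems \ref{thm:2} and \ref{thm:3} in
Section \ref{sec:dd}, and Theorem \ref{thm:4} in Section \ref{sec:end}.

\section{Notation and preliminaries}\label{sec:pre}

For a function $f(x',t)$, let $|f|_q$ be the function
$t\mapsto\norm{f(\cdot,t)}_{L^q(\R^{d-1})}$. If $d=1$, this means $|f|$.
For a sequence $f=(f_j)_{j\in\Z}$ of functions of $t$, put
$\norm f_{p,q}=\norm{f}_{L^p(\R;\ell^q(\Z))}$. The triangle inequality gives
\begin{equation}\label{eq:young}
\Big\|\Big(\sum_l b_lf_{j+l}\Big)_j\Big\|_{p,q}
\le\norm b_{\ell^1}\norm f_{p,q}.
\end{equation}

The variables dual to $(x',t)$ are $(\xi,\tau)$, and $m(D)$ is the Fourier
multiplier with symbol $m(\xi,\tau)$. As in \cite{CLT}, fix an even
$\theta\in C_c^\infty(\{\frac34<|\tau|<\frac83\})$ with
$\sum_k\theta(2^{-k}\tau)=1$ for $\tau\ne0$. Let $\Delta^h_j$ and
$\Delta^\cT_k$ have symbols $\theta(2^{-j}|\xi|)$ and $\theta(2^{-k}\tau)$.
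The boundary norms are
\begin{equation}\label{eq:norms}
\begin{aligned}
\norm g_{\dot F^{s/2}_{p,q}(\R;L^q(\R^{d-1}))}
&=\big\|\big(2^{ks/2}|\Delta^\cT_kg|_q\big)_k\big\|_{p,q},\\
\norm g_{L^p(\R;\dot B^s_{q,q}(\R^{d-1}))}
&=\big\|\big(2^{js}|\Delta^h_jg|_q\big)_j\big\|_{p,q}.
\end{aligned}
\end{equation}
For $d=1$ the first line defines the norm of $\dot F^{s/2}_{p,q}(\R)$.

The sums $\Delta^h_{\le j}=\sum_{m\le j}\Delta^h_m$ and
$\Delta^\cT_{<k}=\sum_{m<k}\Delta^\cT_m$ have symbols
$\varphi_0(2^{-j}\xi)$ and $\theta_0(2^{-k}\tau)$. Here $\varphi_0$ and
$\theta_0$ are smooth, equal $1$ near the origin, and vanish for
$|\xi|\ge\frac83$ and $|\tau|\ge\frac43$ respectively. Define the parabolic
Littlewood--Paley operators
\[
P_j=\Delta^h_{\le j}\Delta^\cT_{<2j},\qquad S_j=P_j-P_{j-1},
\]
where $\Delta^h_{\le j}$ is the identity if $d=1$. The symbol of $S_j$ is
$\psi(2^{-j}\xi,4^{-j}\tau)$ for a fixed
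$\psi\in C_c^\infty(\R^d\setminus\{0\})$. We apply multipliers only to
functions with integrable Fourier transform. All Littlewood--Paley series
below therefore converge pointwise, by dominated convergence, and can be
estimated term by term in $|\cdot|_q$.

For a kernel $\rho$ on $\R$, write $\rho_j(t)=4^j\rho(4^jt)$. Set
\[
\kappa(t)=(1+|t|)^{-4},\qquad K_jh=\kappa_j*h,\qquad Kf=(K_jf_j)_{j\in\Z}.
\]
Since our cutoffs have Schwartz kernels, Minkowski's inequality gives
\begin{equation}\label{eq:basic}
|\Delta^h_jf|_q+|\Delta^h_{\le j}f|_q\lec|f|_q,\qquad
|\Delta^\cT_kf|_q+|\Delta^\cT_{<k}f|_q\lec K_j|f|_q
\quad(|k-2j|\le4).
\end{equation}

We quote two facts about the Hardy--Littlewood maximal operator $M$
\cite[pp.~13, 57]{St93}. It is bounded on $L^r(\R)$ for $1<r\le\infty$.
Also, $|\rho_j*h|\le\norm\rho_{L^1}Mh$ whenever $\rho\ge0$ is even,
integrable, and nonincreasing on $(0,\infty)$.

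\begin{lem}\label{lem:avg}
For such a kernel $\rho$, admissible $(p,q)$ and $f_j\ge0$, we have
\[
\norm{(\rho_j*f_j)_j}_{p,q}\lec_\rho\norm f_{p,q}.
\]
\end{lem}

\begin{proof}
Normalize $\int\rho=1$. An admissible pair satisfies $q\le p<\infty$ or
$1<p\le q$. In the first case let $h\ge0$ have norm $1$ in $L^{(p/q)'}$.
Since $(p/q)'>1$, the inequalities of Jensen and H\"older give
\[
\int\sum_j(\rho_j*f_j)^q\,h\le\int\sum_jf_j^q\,(\rho_j*h)
\le\norm f_{p,q}^q\norm{Mh}_{L^{(p/q)'}}\lec\norm f_{p,q}^q,
\]
and we take the supremum over $h$. In the second case $q'\le p'<\infty$.
As convolution with $\rho_j$ is symmetric, the claim follows from the first
case by duality.
\end{proof}

The exponent $p=1$ is allowed for functions dominated by their own averages.

\begin{lem}\label{lem:root}
Let $1\le p,q<\infty$. Suppose that each $f_j$ is bounded and
$0\le f_j\le C_0K_jf_j$. Then $\norm{Kf}_{p,q}\lec C_0\norm f_{p,q}$.
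\end{lem}

\begin{proof}
From $\kappa(a)\kappa(b)\le\kappa(a+b)$ we get, for every $h\ge0$,
\begin{equation}\label{eq:slow}
\kappa\big(4^j(t-u)\big)\,K_jh(u)\le K_jh(t).
\end{equation}
Fix $t$, and let $\phi(u)=\kappa(4^j(t-u))f_j(u)$. By the hypothesis and
\eqref{eq:slow}, $\phi\le C_0K_jf_j(t)$. Hence, with $\rho=\sqrt\kappa$,
\[
K_jf_j(t)=4^j\!\int\sqrt\phi\,\sqrt\phi\,du
\le\big(C_0K_jf_j(t)\big)^{1/2}\,\big(\rho_j*\sqrt{f_j}\big)(t).
\]
The left side is finite, so $K_jf_j\le C_0(\rho_j*\sqrt{f_j})^2$. Now apply
Lemma \ref{lem:avg} to $(\sqrt{f_j})_j$ with the admissible pair $(2p,2q)$.
\end{proof}

Let $\lambda=\sqrt{|\xi|^2+i\tau}$, with the principal branch. Away from
the origin, $\lambda$ is smooth and has positive real part.

\begin{lem}\label{lem:ker}
Let $a\in C^\infty(\R^d\setminus\{0\})$ satisfy
$a(r\xi,r^2\tau)=r^\mu a(\xi,\tau)$ for all $r>0$. There is $c>0$ such
that, for all $j\in\Z$ and $y\ge-2^{-j}$,
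\[
\big|(ae^{-y\lambda})(D)S_jf\big|_q
\lec_a2^{j\mu}e^{-c2^jy}\min\big\{K_j|f|_q,\ K_j|S_jf|_q\big\}.
\]
\end{lem}

\begin{proof}
Let $\eta$ be either $\psi$ or a fixed function in
$C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on the support of $\psi$.
The function on the left is obtained from $f$, respectively from $S_jf$, by
the multiplier
\[
2^{j\mu}m_z(2^{-j}\xi,4^{-j}\tau),\qquad
m_z=\eta\,a\,e^{-z\lambda},\quad z=2^jy\ge-1.
\]
On the compact support of $\eta$ we have $\operatorname{Re}\lambda\ge2c>0$.
So each derivative of $m_z$ in $(\xi,\tau)$ is $O(e^{-cz})$, uniformly for
$z\ge-1$. Integrating by parts, we see that the kernel of $m_z(D)$ is
$O\big(e^{-cz}(1+|x'|)^{-d}\kappa(t)\big)$. The kernel of the rescaled
multiplier thus has $L^1_{x'}$ norm $\lec2^{j\mu}e^{-cz}\kappa_j(t)$, and
Minkowski's inequality finishes the proof.
\end{proof}

\section{Estimates in the parabolic norm}\label{sec:par}

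In this section $d\ge1$ and $n\ge0$ are arbitrary. Transforming the
Gaussian in $x'$ and using a classical Laplace transform, we find that the
symbol of the convolution \eqref{eq:v} is
\[
\int_0^\infty\frac{y}{\sqrt{4\pi t^3}}\,e^{-y^2/4t}\,
e^{-t(|\xi|^2+i\tau)}\,dt=e^{-y\lambda}.
\]
Let $w=\pd_x^\alpha\pd_t^\beta v$, where $\alpha=(\alpha',\alpha_d)$ and
$|\alpha|+2\beta=n$. Writing $w(y)=w(\cdot,y,\cdot)$, we have
\begin{equation}\label{eq:w}
w(y)=(ae^{-y\lambda})(D)g,\qquad
a=(i\xi)^{\alpha'}(-\lambda)^{\alpha_d}(i\tau)^\beta,
\end{equation}
and $a$ is homogeneous of degree $\mu=n$ in the sense of Lemma
\ref{lem:ker}. With $I_j=(2^{-j-1},2^{-j}]$, define
\[
G_j=2^{js}|S_jg|_q,\qquad
V_j(t)=\norm{w(\cdot,t)}_{L^q(\R^{d-1}\times I_j)}.
\]
Then $\norm V_{p,q}=\norm w_{L^p_tL^q_x}$.

\subsection{Maximal regularity estimate}

\begin{lem}\label{lem:up}
If $1\le p,q<\infty$, then
$\|\pd_x^\alpha\pd_t^\beta v\|_{L^p_tL^q_x}\lec\norm G_{p,q}$.
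\end{lem}

\begin{proof}
Insert $g=\sum_kS_kg$ in \eqref{eq:w}. By Lemma \ref{lem:ker},
$|w(y)|_q\lec\sum_k2^{k/q}e^{-c2^ky}K_kG_k$. Taking the norm in
$L^q(I_j)$, we get
\begin{equation}\label{eq:VG}
V_j\lec\sum_{l\in\Z}b_lK_{j+l}G_{j+l},\qquad b_l=2^{l/q}e^{-c2^{l-1}}.
\end{equation}
As $q<\infty$, we have $b\in\ell^1$, so
$\norm V_{p,q}\lec\norm{KG}_{p,q}$ by \eqref{eq:young}. Each $G_j$ is
bounded because $S_jg\in\mathcal S$. Lemma \ref{lem:ker} with $a=1$ and
$y=0$, followed by Lemma \ref{lem:root}, gives
\begin{equation}\label{eq:KG}
G_j\lec K_jG_j,\qquad\norm{KG}_{p,q}\lec\norm G_{p,q}.
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Caloric trace estimate}

\begin{lem}\label{lem:down}
If $(p,q)$ is admissible, then
$\norm G_{p,q}\lec\|\pd_y^nv\|_{L^p_tL^q_x}$.
\end{lem}

\begin{proof}
Take $w=\pd_y^nv$ and $y\in I_j$. By \eqref{eq:w},
\[
S_jg=\big((-\lambda)^{-n}e^{y\lambda}\big)(D)\,S_jw(y).
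\]
Lemma \ref{lem:ker} at the height $-y$ yields
$|S_jg|_q\lec2^{-jn}K_j|w(y)|_q$. Average this over $y\in I_j$. By
H\"older's inequality the mean of $|w(y)|_q$ is at most $2^{(j+1)/q}V_j$,
so for every $1\le q\le\infty$,
\begin{equation}\label{eq:GV}
G_j\lec K_jV_j.
\end{equation}
It remains to apply Lemma \ref{lem:avg}.
\end{proof}

To pass from $G$ to the norms \eqref{eq:norms}, put
\[
T_j=2^{js}\big(|\Delta^\cT_{2j-2}g|_q+|\Delta^\cT_{2j-1}g|_q\big),
\qquad B_j=2^{js}|\Delta^h_jg|_q,
\]
the latter only for $d\ge2$. Then $\norm T_{p,q}$ is equivalent to the
first norm in \eqref{eq:norms}, and $\norm B_{p,q}$ equals the second.

\section{The one-dimensional case}\label{sec:1d}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Here $S_j=\Delta^\cT_{2j-2}+\Delta^\cT_{2j-1}$. Thus $G_j\le T_j$, and
Lemma \ref{lem:up} gives \eqref{eq:max1}. For $k\in\{2j-2,2j-1\}$ we have
$\Delta^\cT_k=\Delta^\cT_k(S_{j-1}+S_j+S_{j+1})$. Hence, by
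\eqref{eq:basic},
\begin{equation}\label{eq:T1}
T_j\lec\sum_{|l|\le1}K_{j+l}G_{j+l}.
\end{equation}
Lemmas \ref{lem:avg} and \ref{lem:down} now give \eqref{eq:tr1}.
\end{proof}

\section{The higher-dimensional case}\label{sec:dd}

\subsection{Maximal regularity estimates}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:up}, it suffices to bound $\norm G_{p,q}$. The identity
\begin{equation}\label{eq:split}
S_j=\Delta^h_{\le j-1}\big(\Delta^\cT_{2j-2}+\Delta^\cT_{2j-1}\big)
+\Delta^h_j\Delta^\cT_{<2j}
\end{equation}
and \eqref{eq:basic} show that $G_j\lec T_j+E_j$, where
$E_j=2^{js}|\Delta^h_j\Delta^\cT_{<2j}g|_q$. Since
\[
\Delta^\cT_{<2j}=\sum_{k<2j}\Delta^\cT_k=1-\sum_{k\ge2j}\Delta^\cT_k,
\]
applying \eqref{eq:basic} to each of these three expressions gives
\[
E_j\lec K_jB_j,\qquad
E_j\lec\sum_{l\le0}2^{-ls}T_{j+l},\qquad
E_j\lec B_j+\sum_{l\ge1}2^{-ls}T_{j+l}.
\]
If $s=0$, then $q=1$ and $(p,q)$ is admissible, so the first bound and
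Lemma \ref{lem:avg} give $\norm E_{p,q}\lec\norm B_{p,q}$. If $s<0$, which
is the case $n=0$, the second bound and \eqref{eq:young} give
$\norm E_{p,q}\lec\norm T_{p,q}$. If $s>0$, the third bound and
\eqref{eq:young} give $\norm E_{p,q}\lec\norm B_{p,q}+\norm T_{p,q}$.
\end{proof}

\subsection{Caloric trace estimates}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The symbol of $P_{j-2}$ is supported where $|\xi|\le\frac23\,2^j$ and
$|\tau|\le\frac13\,2^{2j-2}$. Therefore $\Delta^h_j$, $\Delta^\cT_{2j-2}$
and $\Delta^\cT_{2j-1}$ annihilate $P_{j-2}g$, and in the definitions of
$B_j$ and $T_j$ we may replace $g$ by
$g-P_{j-2}g=\sum_{l\ge-1}S_{j+l}g$. By \eqref{eq:basic},
\begin{equation}\label{eq:R}
B_j\lec R_j,\qquad T_j\lec K_jR_j,\qquad\text{where}\quad
R_j=\sum_{l\ge-1}2^{-ls}G_{j+l}.
\end{equation}
Since $s>0$, \eqref{eq:young} gives $\norm R_{p,q}\lec\norm G_{p,q}$.
Lemmas \ref{lem:avg} and \ref{lem:down} then yield \eqref{eq:trd}.
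\end{proof}

This completes the proof of the three theorems of \cite{CLT}.

\begin{rem}
The proof of Lemma \ref{lem:down} works for any
$\psi\in C_c^\infty(\R^d\setminus\{0\})$. Choosing
$\theta(|\xi|)\theta_0(\tau)$, $\varphi_0(\xi)\theta(\tau)$ and
$\varphi_0(\xi)\theta(\tau/2)$, we also recover the frequency-restricted
trace estimates for all $n\ge0$ noted after \cite[Theorem 1.3]{CLT}.
\end{rem}

\section{The endpoint case \texorpdfstring{$p=1$}{p=1} of the trace
estimates}\label{sec:end}

Let $p=1<q<\infty$. Lemma \ref{lem:avg} no longer applies, but
\eqref{eq:KG} and the pointwise bounds \eqref{eq:VG}, \eqref{eq:GV},
\eqref{eq:T1} and \eqref{eq:R} remain valid. We combine them with a variant
of Lemma \ref{lem:root}.

\begin{lem}\label{lem:end}
Let $\frac12\le r<1$ and $\norm G_{1,q}<\infty$. Suppose that
$0\le f_j\lec\sum_lb_lK_{j+l}G_{j+l}$, where $b_l\ge0$ and
$A=\sum_l(1+2^{8l})b_l<\infty$. Then
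\[
\norm{Kf}_{1,q}\lec_r\big(A\norm G_{1,q}\big)^{1-r}\norm f_{1,q}^r.
\]
\end{lem}

\begin{proof}
Since $\kappa(4^ju)\le(1+2^{8l})\kappa(4^{j+l}u)$ for all $l\in\Z$,
\eqref{eq:slow} shows that
\[
\kappa\big(4^j(t-u)\big)f_j(u)\lec H_j(t),\qquad
H_j=\sum_l(1+2^{8l})b_lK_{j+l}G_{j+l}.
\]
Hence $K_jf_j\lec H_j^{1-r}\,(\rho_j*f_j^r)$ with $\rho=\kappa^r$. By
H\"older's inequality and Lemma \ref{lem:avg},
\[
\norm{Kf}_{1,q}\lec\norm H_{1,q}^{1-r}\,
\big\|(\rho_j*f_j^r)_j\big\|_{1/r,\,q/r}
\lec_r\norm H_{1,q}^{1-r}\norm f_{1,q}^r.
\]
Finally, $\norm H_{1,q}\lec A\norm G_{1,q}$ by \eqref{eq:young} and
\eqref{eq:KG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Take $w=\pd_y^nv$. We may assume $\norm V_{1,q}<\infty$. We first check that
\[
\norm G_{1,q}\le\sum_j2^{js}\norm{S_jg}_{L^1_tL^q_{x'}}<\infty.
\]
As $g\in\mathcal S$, the norms in the sum are bounded, and they decay
faster than any power of $2^{-j}$ as $j\to+\infty$. This suffices for
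$n\ge1$, since then $s>0$. Suppose that $n=0$ and $d=1$. The function
$y\mapsto\int v(y,t)\,dt$ is the constant $\int g$, and it lies in
$L^q(\R_+)$ by Minkowski's inequality. So $\int g=0$, and $g$ is the
derivative of a Schwartz function. Hence $\norm{S_jg}_{L^1}=O(4^j)$, and
the sum again converges because $s>-1$.

By \eqref{eq:VG}, Lemma \ref{lem:end} applies to $f=V$ with $r=\frac12$.
Together with \eqref{eq:GV}, it gives
\[
\norm G_{1,q}\lec\norm{KV}_{1,q}
\lec\norm G_{1,q}^{1/2}\norm V_{1,q}^{1/2}.
\]
Thus $\norm G_{1,q}\lec\norm V_{1,q}$. For $d=1$, estimate \eqref{eq:tr1}
now follows from \eqref{eq:T1} and \eqref{eq:KG}.

For $d\ge2$ we have $s>0$, and \eqref{eq:R} gives
$\norm B_{1,q}\lec\norm G_{1,q}$. Choose $r\in[\frac12,1)$ with
$8(1-r)<s$. For each fixed $l$, \eqref{eq:KG} allows us to apply Lemma
\ref{lem:end} to $f_j=G_{j+l}$ with $A=1+2^{8l}$. By \eqref{eq:R},
\[
\norm T_{1,q}\lec\sum_{l\ge-1}2^{-ls}\norm{(K_jG_{j+l})_j}_{1,q}
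\lec\sum_{l\ge-1}2^{-ls}(1+2^{8l})^{1-r}\norm G_{1,q}\lec\norm G_{1,q}.
\]
This proves \eqref{eq:trd}.
\end{proof}

\end{document}
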